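# The large charge phase of $\mathcal N=2$ Sachdev-Ye-Kitaev models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conformal solution of the $\mathcal N=2$ SYK model ends at a critical R-charge, beyond which a massive phase of vanishing entropy was expected. We show that the entropy is instead extensive at every charge density between the critical and the maximal one. For every odd $q$ we prove that the Hamiltonian at fixed charge is, up to a constant and an error of order $\sqrt N$, a sum of $N$ positive terms. These terms have common zero modes above the critical charge and none below it, and we determine the exponential growth rate of their number. This gives the exact ground state energy density and a microscopic derivation of the critical charge, with no mean field assumption. We then find the corresponding solution of the full Schwinger-Dyson equations. It has the same entropy and joins the conformal phase continuously. The same counting gives BPS states of the two-fermion model at flavor charges beyond the end of its superconformal solution.

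## 1 Introduction

The Sachdev-Ye-Kitaev (SYK) models [1] are solvable systems of fermions that share their low energy dynamics with near extremal black holes. The $\mathcal N=2$ version of Fu, Gaiotto, Maldacena and Sachdev [2] has $N$ complex fermions, a random supercharge of odd degree $q\ge3$, and a conserved charge $|Q|\le N/2$.

Heydeman, Turiaci and Zhao [3] solved its infrared Schwinger-Dyson equations at non-zero $Q$. They found that the fermion dimension $\Delta$ decreases with the spectral asymmetry $\mathcal E$ and vanishes when

$$\sinh \pi (q-1)\mathcal E=(q-1)\cosh\pi\mathcal E. \tag{1.1}$$

For $q=3$ this happens at $|Q|=(\sqrt2-1)N$. Supported by numerics at fixed chemical potential, they interpreted this point as a transition to a massive phase of vanishing entropy, as in complex SYK [4]. They also introduced a two-fermion model whose superconformal solution ends in the same way, and left open what lies beyond that point.

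Later work has used this phase diagram [5, 6]. For a related model with dynamical bosons, Benini, Reis, Soltani and Zhang [7] conjectured that their analytic formula for the entropy extends past the conformal phase. Rigorous free energies are now available for the Majorana model [8, 9]. To our knowledge, the charge sectors of $\mathcal N=2$ SYK beyond (1.1) have not been solved. The massive solution of [3] has $|Q|=N/2$ and does not describe them.

The goal of this paper is to solve these sectors. Let $p=q-1$, and let $n=k/N=\frac12-|Q|/N$ be the filling. Define

$$g(u)=\log(1+e^u)+\log(1-e^{pu})\quad(u<0),\qquad n_c=\max_{u<0}g'(u).$$

For $0<n\le n_c$ let $u(n)$ be the smaller root of $g'(u)=n$, and set

$$s(n)=g(u(n))-n\,u(n),\qquad e_0(n)=\frac Jq\big[(1-n)^q+n^q\big]-Jn^{q-1}. \tag{1.2}$$

Our first result involves the composite bosons $B_a=\{\mathcal Q,\psi_a^\dagger\}$. With probability at least $1-qe^{-N}$, in every charge sector,

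$$\big\|H-Ne_0(n)-K\big\|\le c_qJ\sqrt N,\qquad K=\sum_{a=1}^NB_a^\dagger B_a . \tag{1.3}$$

Our main result counts the zero modes of $K$. Their number $h_k$ at particle number $k$ is the same for almost all couplings. As $N\to\infty$ with $k/N\to n$,

$$\boxed{\ \frac1N\log h_k\to s(n)>0\quad\text{if }0<n<n_c,\qquad\quad h_k=0\ \text{ for large }N\quad\text{if }n>n_c.\ } \tag{1.4}$$

The threshold $n_c$ is exactly the critical charge of [3].

It follows that for $0<n<n_c$ the ground state energy is $Ne_0(n)+O(J\sqrt N)$. At least $e^{Ns(n)-o(N)}$ states lie within $O(J\sqrt N)$ of it, so the zero temperature entropy is at least $Ns(n)$. We call this the flat phase. For $q=3$,

$$e_0(n)=J\Big(\frac13-n\Big),\qquad n_c=\frac32-\sqrt2,\qquad s(n_c)=4\log2-2\sqrt2\log(1+\sqrt2)\approx0.280 .$$

This is about half of the entropy at zero charge. The jump found numerically in [3] is real, but it occurs because at $q=3$ the whole flat phase sits at a single chemical potential.

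We prove (1.3) and (1.4) directly in the Hilbert space. We then turn to the Schwinger-Dyson equations, which carry the usual large $N$ saddle point assumptions. They give a zero temperature entropy equal to $Ns(n)$, and a continuous transition with a singularity $|n-n_c|^{3/2}$ in the entropy.

Several ingredients have precedents. Biggs, Lin and Maldacena [5] wrote the $q=3$ form of (1.3) as an exact identity in their model without disorder, and discussed states near the Fock vacuum. Counting zero modes is a quantum satisfiability problem, and using special couplings to bound generic ones is familiar there [10] and in SYK [11]. Cavity methods were applied to SYK in [8].

Our lower bound uses the standard exact sequence behind Fröberg's conjecture on generic ideals [12]; see [13] for exterior algebras. The number $\frac32-\sqrt2$ also appears in [14], as the asymptotic degree of regularity of $2N$ quadrics in $N$ commuting variables, under an assumption of semi-regularity. The main new step here is an operator inequality on trees, which gives a matching upper bound with no such assumption.

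In section 2 we study the model of [2]. Sections 2.1 to 2.3 prove (1.4), and sections 2.4 and 2.5 give the mean field analysis. In section 3 we treat the two-fermion model, and in section 4 we list what remains open. Appendix A proves (1.3), and appendix B contains the estimates on sparse couplings.

## 2 $\mathcal N=2$ SYK at large charge

The fermions obey $\{\psi_i,\psi_j^\dagger\}=\delta_{ij}$, and $\hat n_i=\psi_i^\dagger\psi_i$. For a set of sites $I$ let $\psi_I$ be the ordered product of the $\psi_i$ with $i\in I$. The model is

$$\mathcal Q=\sum_{|I|=q}C_I\psi_I,\qquad H=\{\mathcal Q,\mathcal Q^\dagger\},\qquad \mathbb E|C_I|^2=\sigma^2=J\Big/\binom{N-1}{p},$$

with independent complex Gaussian couplings. At large $N$ this is the normalization of [2, 3]. The charge is $Q=k-N/2$ with $k=\sum_i\hat n_i$, and by charge conjugation it suffices to study $Q\le0$.

Each $B_a$ is a polynomial of even degree $p$ in the annihilation operators. It therefore commutes with every $B_b$ and every $\psi_i$. Let $V$ be the common kernel of the $B_a$, let $P$ be its projector, and let $V_k$ be its $k$-particle part, so that $h_k=\dim V_k$.

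The number $h_k$ is the nullity of a matrix linear in the couplings. It takes its minimal value outside a proper algebraic subset, which has probability zero. Hence *any particular choice of couplings gives an upper bound on $h_k$ for the Gaussian model*.

We will need some properties of $g$. With $t=e^u$,

$$g'=\frac t{1+t}-\frac{p\,t^p}{1-t^p},\qquad g''=\frac1{4\cosh^2(u/2)}-\frac{p^2}{4\sinh^2(pu/2)}. \tag{2.1}$$

The ratio $\sinh(px)/\cosh x$ increases from $0$ to $\infty$ for $x>0$. So $g''$ has a single zero $u_c$ and is positive for $u<u_c$, and $n_c=g'(u_c)$. With $u=-2\pi\mathcal E$, the condition $g''=0$ is exactly (1.1). Also $s(0^+)=0$ and $s'(n)=-u(n)$, so $s$ is positive, increasing and strictly concave on $(0,n_c]$.

### 2.1 A lower bound and a sum rule

Both statements in this subsection hold for arbitrary couplings.

Let $V^{(m)}$ be the common kernel of $B_1,\dots,B_m$. Then $B_{m+1}$ maps $V_k^{(m)}$ to $V^{(m)}_{k-p}$ with kernel $V_k^{(m+1)}$, so

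$$\dim V_k^{(m+1)}\ge\dim V_k^{(m)}-\dim V^{(m)}_{k-p}.$$

Multiply by $e^{uk}$, sum over $k$ and iterate in $m$. This gives

$$\sum_kh_ke^{uk}\ge e^{Ng(u)}\qquad\text{for all }u<0. \tag{2.2}$$

Removing a particle from a zero mode gives a zero mode, so $\psi_iP=P\psi_iP$. Cyclicity of the trace then gives the sum rule

$$(k+1)\,h_{k+1}=\sum_i\mathrm{Tr}_{V_k}\big(\psi_iP\psi_i^\dagger\big). \tag{2.3}$$

Using only $P\le1$ we get $(k+1)h_{k+1}\le(N-k)h_k$, which means that

$$h_k\Big/\binom Nk\ \text{ is non-increasing in }k. \tag{2.4}$$

To do better we must bound the probability that adding a particle to a zero mode gives a zero mode.

### 2.2 An upper bound from sparse couplings

For $0<n\le1$ define

$$\gamma=p\,n^{p-1},\qquad\Pi(f)=(f-n)^p-n^p,\qquad\Phi(f)=\frac{\Pi(f)}{\gamma+\Pi(f)}.$$

The denominator is at least $(p-1)n^{p-1}$ for every real $f$. Set $f_0=1$, $f_{m+1}=\Phi(f_m)$ and $y_m=1/(\gamma+\Pi(f_m))$. These are continuous functions of $n$, and they satisfy

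$$f_{m+1}=(1-y_m\gamma)^2+y_m^2\gamma\,\Pi(f_m). \tag{2.5}$$

Fix an integer $\ell\ge1$ and $\delta,\epsilon>0$. We will show that for all large $N$ there are couplings whose zero mode numbers $\tilde h_k$ obey

$$(k+1)\,\tilde h_{k+1}\le N\big(f_\ell(n)-n+\epsilon\big)\,\tilde h_k\qquad\text{for all }n=k/N\ge\delta. \tag{2.6}$$

We take $C_I=1$ on the edges of a $q$-uniform hypergraph and $C_I=0$ otherwise. Appendix B constructs a hypergraph in which the average degree is close to a large constant $D$, no degree exceeds $2D$, there is no cycle of length at most $4\ell$, and the edges are evenly spread.

#### An operator inequality on a tree

Fix $n$ and a root site $o$. The sites within distance $2\ell$ of $o$ form a tree. For a site $v$ at distance less than $2\ell$, let $E(v)$ be the set of edges at $v$ that lead away from the root. The other sites of these edges are the children of $v$, and children in the same edge are siblings.

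A site $i$ at distance $2(\ell-m)$ is said to have height $m$. Let $T_i$ consist of $i$ and its descendants in the tree. Let $P_i$ project onto the states annihilated by $B_a$ for all $a\in T_i$ at odd distance from the root.

These $B_a$ involve only sites of $T_i$. Hence $P_i$ is an even operator supported on $T_i$, with $P\le P_i$ and $\psi_iP_i=P_i\psi_iP_i$. At height zero $P_i=1$.

We define real functions $F_i$ of the occupation numbers in $T_i$. At height zero $F_i=1$. At height $m+1$ put $y=y_m$, let $a$ run over the children of $i$, and let $\rho_a$ be the product of $\hat n_j$ over the $p-1$ siblings of $a$. Then

$$\gamma_i=\frac1D\sum_a\rho_a,\qquad\Pi_a=\frac1D\sum_{L\in E(a)}\Big[\prod_{j\in L\setminus a}(F_j-\hat n_j)-\prod_{j\in L\setminus a}\hat n_j\Big],$$

$$F_i=(1-y\gamma_i)^2+\frac{y^2}D\sum_a\rho_a\Pi_a+\frac{12p^2y^2}D. \tag{2.7}$$

We claim that

$$\psi_iP_i\psi_i^\dagger\le P_i\,(F_i-\hat n_i)\,P_i. \tag{2.8}$$

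At height zero this is an equality, and we proceed by induction. Both sides are supported on the range of $P_i$, so it suffices to take expectation values in a unit vector $\Omega=P_i\Omega$. The idea is to replace $\psi_i$ by an operator that acts in the same way on zero modes but has a smaller anticommutator with its adjoint.

**The trial operator.** For a child $a$ of $i$ write

$$B_a=\eta_a\psi_i+\sum_{L\in E(a)}\pm\,\psi_{L\setminus a}.$$

Up to a sign, $\eta_a$ is the product of $\psi_j$ over the siblings of $a$. It is odd, and $\eta_a^\dagger\eta_a=\rho_a$. With the same signs as in $B_a$, define the even operators

$$Y_a=\sum_{L\in E(a)}M_L,\qquad M_L=\pm\prod_{j\in L\setminus a}\psi_jP_j .$$

Every grandchild $j$ of $i$ has $P_j\Omega=\Omega$. The constraint $B_a\Omega=0$ therefore reads

$$Y_a\Omega=-\eta_a\psi_i\Omega,\qquad\text{and in particular}\qquad\|Y_a\Omega\|\le1. \tag{2.9}$$

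Now set

$$X=\frac1D\sum_a\eta_a^\dagger Y_a,\qquad O=(1-y\gamma_i)\psi_i-yX .$$

By (2.9), $X\Omega=-\gamma_i\psi_i\Omega$ for every such $\Omega$. Thus $OP_i=\psi_iP_i$, and taking adjoints, $P_i\psi_i^\dagger=P_iO^\dagger$. It follows that

$$\langle\psi_iP_i\psi_i^\dagger\rangle=\|P_iO^\dagger\Omega\|^2\le\langle OO^\dagger\rangle=\langle\{O,O^\dagger\}\rangle-\langle\hat n_i\rangle. \tag{2.10}$$

**The anticommutator.** Neither $\gamma_i$ nor the odd operator $X$ involves the site $i$, so

$$\{O,O^\dagger\}=(1-y\gamma_i)^2+y^2\{X,X^\dagger\}-y^2\big([\gamma_i,X^\dagger]\psi_i+\text{h.c.}\big). \tag{2.11}$$

In the last term $[\gamma_i,X^\dagger]=D^{-1}\sum_aY_a^\dagger[\gamma_i,\eta_a]$. At most $p$ terms of $\gamma_i$ overlap with $\eta_a$, so $\|[\gamma_i,\eta_a]\|\le2p/D$. There are at most $2pD$ children. Using (2.9), the last term of (2.11) has expectation at most $8p^2y^2/D$ in absolute value.

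For the middle term, the $\eta$'s commute with the $Y$'s and their adjoints, so

$$\{\eta_a^\dagger Y_a,\,Y_b^\dagger\eta_b\}=Y_b^\dagger\{\eta_a^\dagger,\eta_b\}Y_a+\eta_a^\dagger\eta_b\,[Y_a,Y_b^\dagger].$$

The first piece vanishes unless $a$ and $b$ lie in the same edge. There are at most $2p^2D$ such pairs, and by (2.9) each contributes at most $2$. The second piece vanishes unless $a=b$, since different $Y_a$ have disjoint supports. Therefore

$$\langle\{X,X^\dagger\}\rangle\le\frac1{D^2}\sum_a\big\langle\rho_a[Y_a,Y_a^\dagger]\big\rangle+\frac{4p^2}D. \tag{2.12}$$

**The induction step.** Different $M_L$ also have disjoint supports, so

$$[Y_a,Y_a^\dagger]=\sum_{L\in E(a)}\Big[\prod_{j\in L\setminus a}\psi_jP_j\psi_j^\dagger-\prod_{j\in L\setminus a}P_j\hat n_jP_j\Big].$$

By induction, $0\le\psi_jP_j\psi_j^\dagger\le P_j(F_j-\hat n_j)P_j$. These are inequalities between positive even operators on disjoint sets of sites. They can be multiplied with each other and with $\rho_a\ge0$.

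Each $P_j$ commutes with the factors on the other sets of sites and fixes $\Omega$, so it drops out of the expectation value. We obtain

$$\langle\rho_a[Y_a,Y_a^\dagger]\rangle\le D\,\langle\rho_a\Pi_a\rangle .$$

Together with (2.10), (2.11) and (2.12), this proves (2.8).

#### Summing over the root

The operator $\sum_oF_o$ is diagonal in the occupation basis, so bounding it is a classical problem. If each local average in (2.7) is replaced by its global value, (2.7) becomes (2.5). Appendix B shows that the error is small for *every* configuration of filling $n\ge\delta$:

$$\frac1N\sum_oF_o=f_\ell(n)+O(D^{-1/2}), \tag{2.13}$$

with a constant depending only on $q$, $\ell$ and $\delta$. We insert $P\le P_o$, (2.8) and (2.13) into the sum rule (2.3) and take $D$ large. This gives (2.6).

### 2.3 The critical charge and the entropy

The map $\Phi$ is continuous, smaller than one, and increasing for $f\ge n$. The sequence $f_m$ therefore decreases as long as it stays in $[n,1]$.

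A fixed point $f\ge n$ must have $\Pi(f)>0$, so $t=n/(f-n)$ lies in $(0,1)$. The fixed point equation can be written as $n/f=n+n\gamma/\Pi(f)$. In terms of $t$ it is

$$n=\frac t{1+t}-\frac{p\,t^p}{1-t^p}=g'(\log t). \tag{2.14}$$

The upper bound is thus governed by the same function as the lower bound (2.2).

**No zero modes for $n>n_c$.** Here (2.14) has no solution, so $f_\ell(n)<n$ for some finite $\ell$. For small $\epsilon$ and $k/N$ close to $n$, the coefficient on the right of (2.6) is negative. This forces $\tilde h_k=0$, and hence $h_k=0$.

**Upper bound for $n\le n_c$.** Now $f_\ell(n)$ decreases to the largest fixed point,

$$f(n)=n\big(1+e^{-u(n)}\big).$$

By Dini's theorem the convergence is uniform on $[\delta,n_c]$. The limiting bound on $\tilde h_{k+1}/\tilde h_k$ is $(f-n)/n=e^{s'(n)}$.

We multiply the inequalities (2.6) starting at $k=\lceil\delta N\rceil$, and use $\tilde h_k\le\binom Nk$ up to that point. Taking $N\to\infty$, $\epsilon\to0$, $\ell\to\infty$ and $\delta\to0$ in this order gives

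$$\log h_k\le Ns(k/N)+o(N)\qquad\text{uniformly for }k\le n_cN. \tag{2.15}$$

**Lower bound for $n<n_c$.** Pick $n'\in(n,n_c)$ and apply (2.2) at $u=u(n')$. The function $s(x)+ux$ is strictly concave on $[0,n_c]$, with maximum $g(u)$ at $x=n'$.

Terms with $|k/N-n'|>\epsilon$ are then exponentially smaller than $e^{Ng(u)}$. For $k\le n_cN$ this follows from (2.15). The remaining non-zero terms have $k=n_cN+o(N)$, and (2.4) bounds their $h_k$ by $e^{Ns(n_c)+o(N)}$.

So (2.2) requires some $k'=n'N+o(N)$ with $\log h_{k'}\ge Ns(n')-o(N)$. For $k/N\to n$, (2.4) gives $h_k\ge h_{k'}\binom Nk/\binom N{k'}$. Letting $n'$ decrease to $n$ completes the proof of (1.4).

#### Fixed chemical potential

Add $\mu k$ to the Hamiltonian. For $q=3$, (1.3) becomes

$$H+\mu k=\frac{JN}3+(\mu-J)k+K+O(J\sqrt N).$$

For $\mu>J$ the ground state filling tends to zero. For $\mu<J$, (1.4) shows that it is asymptotically at least $n_c$. At $\mu=J$ all fillings below $n_c$ coexist. This proves that the filling jumps at exactly $\mu=J$, and explains why a scan in $\mu$ steps over the flat phase.

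For $q\ge5$ the function $e_0$ is strictly convex on a neighborhood of $[0,1/q]$, and its tangent at $n=0$ is $J(1/q-n)$. The energy density is at least $\max(e_0,0)$, because $K$ and $H$ are both non-negative. Tangents to $e_0$ at small $n$ therefore lie below the energy density at every other filling.

For $q\ge5$ the flat phase is thus the ground state on an interval of $\mu$ below $J$, and the system empties continuously at $\mu=J$. The value $J(q-1)/2$ in [3] rests on a prescription for $\Theta(\tau)\delta(\tau)$, and it agrees with the operator result only at $q=3$.

### 2.4 Mean field solution of the flat phase

In this subsection and the next we work at the level of the large $N$ saddle point.

Let $G$ be the fermion propagator, with $G(0^+)=1-n$ and $G(0^-)=-n$. Let $W(\tau)=-G_{bb}(-\tau)$, where $G_{bb}$ is the auxiliary boson propagator of [3]. The full Schwinger-Dyson equations are

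$$(\partial_\tau+\tilde\mu)G+\Sigma*G=\delta,\qquad W+J\,G^p*W=\delta,\qquad\Sigma(\tau)=pJ\,[-G(-\tau)]^{p-1}W(\tau). \tag{2.16}$$

In the contact term of $\Sigma$ we evaluate $G$ at $0^-$. This is the ordering appropriate to $K+\tilde\mu k$, and any other choice only shifts $\tilde\mu$.

Removing a particle from a zero mode of $K$ costs no energy. At zero temperature and $\tilde\mu=0$ we therefore try

$$G(\tau)=R(\tau)\Theta(\tau)-n,\qquad R(0)=1, \tag{2.17}$$

with $W$ supported on $\tau\ge0$ and $\int W=0$. Then $\Sigma=\gamma JW$ and $G^p=n^p+\Theta\,\Pi(R)$, and the constants drop out of both convolutions. Denoting Laplace transforms by hats, (2.16) becomes

$$\hat W(z)=\frac1{1+J\,\widehat{\Pi(R)}(z)},\qquad\hat R(z)=\frac1{z+\gamma J\,\hat W(z)}. \tag{2.18}$$

Eliminating $W$ gives one causal equation, with no infrared approximation:

$$\frac1JR'(\tau)+\gamma R(\tau)+\int_0^\tau\Pi\big(R(\tau-\tau')\big)R'(\tau')\,d\tau'=0. \tag{2.19}$$

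A positive spectral function requires $R$ to decrease to a limit $f\ge n$. The late time limit of (2.19) is then $f=\Phi(f)$. By section 2.3, there is no such solution for $n>n_c$.

For $n<n_c$ take $f=f(n)$ and write $R=f+(1-f)\phi$. Then $\phi(0)=1$ and

$$\frac{\phi'}{J(\gamma+\Pi(f))}+\phi+\int_0^\tau\mathcal F\big(\phi(\tau-\tau')\big)\phi'(\tau')\,d\tau'=0,\qquad\mathcal F(x)=\frac{\Pi(f+(1-f)x)-\Pi(f)}{\gamma+\Pi(f)}. \tag{2.20}$$

This is a schematic mode-coupling equation from the theory of glasses. We use the following results of Götze and Sjögren [15], reviewed in [16]. If $\mathcal F$ is a polynomial with non-negative coefficients, there is a unique solution, and it is a positive superposition of non-increasing exponentials. Its limit $x$ is the largest root of $\mathcal F(x)=x/(1-x)$ in $[0,1)$. The limit is approached exponentially if $(1-x)^2\mathcal F'(x)<1$.

Our $\mathcal F$ has non-negative coefficients because $f>n$. The largest root is $x=0$ because $f$ is the largest fixed point of $\Phi$. Finally, with $t=e^{u(n)}$,

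$$\mathcal F'(0)=\Phi'(f)=\frac{p^2t^{p-1}(1+t)^2}{(1-t^p)^2},$$

which is less than one exactly when $g''>0$.

So (2.17) solves (2.16) for every $n<n_c$. The assumption $\int W=0$ holds because $\Pi(f)>0$ gives $\widehat{\Pi(R)}$ a pole at $z=0$. The fermion spectral function has a delta function of weight $f$ at zero frequency, and the rest of its weight lies above a gap.

At late times $G$ is constant and $W$ has no power law tail. This is the root $\Delta=0$ with vanishing boson prefactor, which was set aside as unphysical in [3].

#### The zero temperature entropy

Let $W_0$ be the boson propagator just found. At inverse temperature $\beta$ and for $0\le\tau<\beta$, take

$$G=e^{-\tilde\mu\tau}\big(R(\tau)-n\big),\qquad W=e^{-p\tilde\mu\tau}W_0(\tau),\qquad e^{-\beta\tilde\mu}=t=\frac n{f-n}.$$

We drop terms exponentially small in $\beta$. Since $(f-n)(1+t)=f$, the Matsubara transform of $G$ is $\hat R(z+\tilde\mu)$, where $z=-i\omega$. Since $(f-n)^p(1-t^p)=\Pi(f)$, that of $G^p$ is $\widehat{\Pi(R)}(z+p\tilde\mu)$.

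Antiperiodicity gives $-G(-\tau)=ne^{\tilde\mu\tau}$ wherever $W$ is not negligible, so $\Sigma=\gamma Je^{-\tilde\mu\tau}W_0$. The thermal equations then reduce to (2.18) at shifted arguments, and are satisfied.

It follows that

$$\frac1N\,\partial_n\log\mathrm{Tr}_k\,e^{-\beta K}=\beta\tilde\mu=-u(n).$$

Integrating from the empty state gives $\log\mathrm{Tr}_k\,e^{-\beta K}=Ns(n)$ at low temperature. The saddle point has $\langle K\rangle/N\to0$ and entropy $Ns(n)$. The zero modes counted in (1.4) account for all of it.

### 2.5 The transition to the conformal phase

The grand potential per fermion of the conformal phase, proposed and checked numerically in [3], is

$$\mathcal G(\Delta,u)=\int_\Delta^{1/2}\frac{\pi(1-2x)\sin2\pi x}{\cosh u+\cos2\pi x}\,dx+\int_{1-p\Delta}^{1/2}\frac{\pi(1-2x)\sin2\pi x}{\cosh pu-\cos2\pi x}\,dx .$$

The dimension is fixed by $\partial_\Delta\mathcal G=0$. In our variables the Luttinger-Ward relation of [3] is $n=\partial_u\mathcal G$, and the entropy density is $\mathcal G-nu$.

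Integrate by parts and use $\int_0^{1/2}\log(\cosh u\pm\cos2\pi x)\,dx=\frac12(|u|-\log2)$. The result is

$$\mathcal G(0,u)=g(u).$$

Hence the conformal branch ends at $n=g'(u_c)=n_c$ for every $q$, which identifies our threshold with the critical charge of [3]. Its entropy there is $s(n_c)$, with slope $-u_c$. Both the entropy and its first derivative are continuous across the transition.

To find the singularity, define

$$v=u-u_c,\qquad A=\frac1{4\cosh^2(u_c/2)},\qquad\kappa=\frac{p\coth(p|u_c|/2)-\tanh(|u_c|/2)}{p-1}>1 .$$

From (2.1), $g''\simeq-bv$ with $b=(p-1)A\kappa$. Expanding the integrands, to cubic order in $\Delta$ and $v$,

$$\mathcal G=g(u)+2\pi^2b\,v\,\Delta^2-\frac{8\pi^2}3(p-1)A\,\Delta^3 .$$

The flat branch has $\Delta=0$ and $v<0$, so $n_c-n\simeq bv^2/2$. The conformal branch has $\Delta\simeq\kappa v/2$ and $v>0$. There $\mathcal G-g\simeq\pi^2b\kappa^2v^3/6$, so $n-n_c\simeq(\pi^2\kappa^2-1)\,bv^2/2$.

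The derivative of the entropy density is $-u$ on both branches. Integrating it,

$$\frac{S_0}N\simeq s(n_c)-u_c(n-n_c)-\frac23\sqrt{\frac2b}\;|n-n_c|^{3/2}\times\begin{cases}1,&n<n_c,\\[2pt](\pi^2\kappa^2-1)^{-1/2},&n>n_c.\end{cases}$$

For $q=3$ one has $\kappa=\sqrt2$ and $b=\sqrt2/8$.

The closing of the gap can be estimated with the standard scaling argument of mode-coupling theory [16], which is not a proof. At $n_c$ we have $\mathcal F(x)=x+\lambda x^2+\dots$, with $\lambda=(p-1)(1-f)/[2(f-n)]$. Inserting $\phi\sim\tau^{-\alpha}$ in (2.20) requires

$$\frac{\Gamma(1-\alpha)^2}{\Gamma(1-2\alpha)}=\lambda .$$

Below $n_c$ this decay is cut off when $\phi\sim1-\mathcal F'(0)\sim\sqrt{n_c-n}$. The gap should therefore close as $(n_c-n)^{1/(2\alpha)}$. For $q=3$, $\lambda=\sqrt2-1$ and $\alpha\approx0.42$.

## 3 $\mathcal N=2$ SYK with multiple fermions

The second model of [3] has $N$ additional fermions $\chi_a$. Up to normalization, its supercharge and flavor charge are

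$$\mathcal Q'=\sum_aB_a\chi_a,\qquad Q_F=Q_\psi-p\,Q_\chi .$$

Its superconformal solution ends when $|Q_\chi|$ reaches $N/2$. For $q=3$ this happens at $|Q_F|=\sqrt2N$, short of the maximal value $3N/2$.

Consider a state with every $\chi$ mode filled and with the $\psi$ fermions in a $k$-particle state $\Omega$. It has $Q_F=k-qN/2$, and $\mathcal Q'^\dagger$ annihilates it automatically. It is annihilated by $\mathcal Q'$ exactly when $B_a\Omega=0$ for all $a$. The BPS space at these charges is therefore $V_k$.

By (1.4) and charge conjugation, BPS states with saturated $\chi$ charge exist throughout the range

$$\frac q2-n_c<\frac{|Q_F|}N<\frac q2 ,$$

and there are none at smaller flavor charge density. Their number is $e^{Ns(n)+o(N)}$ with $n=\frac q2-|Q_F|/N$. For $q=3$ the range is $\sqrt2<|Q_F|/N<\frac32$, precisely the interval left open in [3].

The same holds if the couplings are antisymmetric only in the $\psi$ indices. Section 2.1 applies unchanged, and our sparse couplings are still a special case.

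#### Comparison with the index

The other states with the same $Q_F$ have $j$ empty $\chi$ modes and $k-pj$ particles of type $\psi$. Up to an overall phase, the index is

$$\mathcal I_k=\sum_j(-1)^j\binom Nj\binom N{k-pj}=\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,e^{Ng(u+i\theta)-k(u+i\theta)} .$$

Choose $u=u(k/N)$. Using $|\sin(p\theta/2)|\le p\,|\sin(\theta/2)|$,

$$\big|e^{g(u+i\theta)-g(u)}\big|^2=\Big(1-\frac{\sin^2(\theta/2)}{\cosh^2(u/2)}\Big)\Big(1+\frac{\sin^2(p\theta/2)}{\sinh^2(pu/2)}\Big)\le1-4g''(u)\sin^2\frac\theta2 .$$

For $0<n<n_c$ the saddle at $\theta=0$ therefore dominates, and

$$\mathcal I_k\simeq\frac{e^{Ns(k/N)}}{\sqrt{2\pi Ng''(u)}} .$$

The BPS states with $|Q_\chi|=N/2$, which all have the same R-charge, reproduce the exponential growth of the index. The transition occurs where this real saddle becomes degenerate. None of these statements uses the mean field equations.

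## 4 Discussion and Open Questions

The critical charge of $\mathcal N=2$ SYK is a satisfiability threshold. Beyond it all $N$ composite bosons can vanish at once, and they do so on exponentially many states. Conformal symmetry is lost there but the entropy is not, so a bulk description of this phase must still account for an entropy of order $N$. This weighs against the horizonless geometry conjectured in [3], except at maximal charge.

Two statements rest on the mean field analysis alone. The first is that states with $K=o(N)$ are not exponentially more numerous than the exact zero modes. The second is that the lowest eigenvalue of $K$ is of order $N$ for $n>n_c$. Proving them requires a version of (2.8) that tolerates a small energy density. Our passage from sparse to Gaussian couplings controls only exact kernels.

It would also be interesting to know whether $h_k=\mathcal I_k$ exactly for $n<n_c$ and large $N$. This would follow from R-charge concentration [11] in these sectors. Finally, a bosonic version of the tree inequality would bear on the asymptotic form of Fröberg's conjecture, and possibly on the models of [7].

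## A Normal ordering the Hamiltonian

For $S\subset I$ write $\psi_I=\pm\psi_S\psi_{I\setminus S}$. With the same signs define $B_S=\sum_{I\supset S}\pm C_I\psi_{I\setminus S}$. Wick's theorem gives

$$\mathcal Q\mathcal Q^\dagger=\sum_S(-1)^{q-|S|}B_S^\dagger B_S .$$

Since $q$ is odd, the empty set contributes $-\mathcal Q^\dagger\mathcal Q$. Hence

$$H=\sum_{r=1}^q(-1)^{r-1}K_r,\qquad K_r=\sum_{|S|=r}B_S^\dagger B_S,\qquad K_1=K .$$

On the $k$-particle sector,

$$\mathbb EK_r=\sigma^2\binom k{q-r}\binom{N-q+r}r=\frac{JN}q\binom qr n^{q-r}+O(J).$$

The alternating sum of these means over $r\ge2$ is $Ne_0(n)+O(J)$.

It remains to bound $Z=K_r-\mathbb EK_r$ for $r\ge2$. We have

$$Z=\sum_{I,L}\big(\bar C_LC_I-\sigma^2\delta_{IL}\big)A_{LI},\qquad\|A_{LI}\|\le w_{LI}=\binom{|I\cap L|}r,$$

with non-random operators $A_{LI}$. The expectation of any product of the factors in parentheses is a sum over Gaussian pairings without self-contractions, so it is non-negative. Bounding each trace by $2^N$ times a product of norms gives

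$$\mathbb E\,\mathrm{Tr}\,Z^{2N}\le2^N\,\mathbb E\,\zeta^{2N},\qquad\zeta=\sum_{I,L}w_{LI}\big(\bar C_LC_I-\sigma^2\delta_{IL}\big).$$

The matrix $w$ counts common $r$-subsets, so it is a Gram matrix. Therefore $\zeta=\sum_j\lambda_j(|z_j|^2-1)$, where the $z_j$ are independent standard complex Gaussians and $\lambda_j\ge0$ are the eigenvalues of $\sigma^2w$. The trace and the row sums of $w$ give

$$\sum_j\lambda_j=O(JN),\qquad\lambda_{\max}\le\sigma^2\binom qr\binom{N-r}{q-r}=O(J/N),$$

so $\sum_j\lambda_j^2=O(J^2)$.

Bernstein's moment inequality states that $\|\zeta\|_{L^m}\le c\big[(m\sum_j\lambda_j^2)^{1/2}+m\lambda_{\max}\big]$. At $m=2N$ this is $O(J\sqrt N)$. By Markov's inequality, $\|Z\|\le\sqrt{2e}\,\|\zeta\|_{L^{2N}}$ except with probability $e^{-N}$. A union bound over $r$ proves (1.3).

## B The sparse couplings

#### Construction

For all large $D$, and all $N$ large in terms of $D$ and $\ell$, we construct a hypergraph with degrees at most $2D$, no cycle of length at most $4\ell$, and the following property. For all functions $\varphi_0,\dots,\varphi_p$ from the sites to $[-1,1]$,

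$$\Big|\frac1{p!\,DN}\sum_{(v_0,\dots,v_p)}\ \prod_{j=0}^p\varphi_j(v_j)-\prod_{j=0}^p\bar\varphi_j\Big|\le\frac c{\sqrt D}. \tag{B.1}$$

The sum runs over all orderings of all edges, a bar denotes the average over sites, and $c$ depends only on $q$.

Include each $q$-subset independently with probability $D/\binom{N-1}p$. By multilinearity it suffices to check (B.1) on the $2^{qN}$ choices with values $\pm1$. For each choice the expression inside the absolute value has mean $O(1/N)$. By Bernstein's inequality it deviates by more than $c/(2\sqrt D)$ with probability at most $2e^{-c'c^2N}$, where $c'>0$ depends only on $q$ and $D\ge c^2$. For large $c$ the union bound tends to zero.

Next delete every edge that meets a site of degree $d>2D$. Since $d\,\mathbf 1_{d>2D}\le2(d-D)^2/D$ and $\mathrm{Var}\,d\le D$, the expected number of such edges is at most $2N$.

Also delete one edge from each cycle of length at most $4\ell$. Two edges sharing two sites count as a cycle of length two. The expected number of these cycles is bounded as $N\to\infty$.

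With probability at least $\frac12$ we delete at most $5N$ edges in total. This changes (B.1) by $O(1/D)$, which we absorb in $c$.

#### Proof of (2.13)

Fix a configuration of occupation numbers with filling $n\ge\delta$. All constants below depend only on $q$, $\ell$ and $\delta$. In particular the $y_m$ are bounded.

Define functions $\gamma(v)$, $\Pi^{(m)}(v)$ and $F^{(m+1)}(v)$ on all sites by the recursion (2.7), starting from $F^{(0)}=1$, but summing over *all* edges at each site. They do not depend on a root, and they are bounded because the degrees are at most $2D$.

Each sum differs from its version on the tree by at most one edge, which has weight $1/D$. By induction on the height,

$$F_o=F^{(\ell)}(o)+O(1/D).$$

Apply (B.1) with $\varphi_0$ equal to the sign of $\gamma(v)-\gamma$, with $\varphi_1=1$, and with the other $\varphi_j$ equal to the occupation numbers. This gives

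$$\overline{|\gamma(v)-\gamma|}=O(D^{-1/2}).$$

Now apply (B.1) with $\varphi_0=1$ to the other sums in (2.7), rescaling the bounded functions as needed. Up to errors $O(D^{-1/2})$,

$$\overline{\Pi^{(m)}}=\Pi\big(\overline{F^{(m)}}\big),\qquad\overline{F^{(m+1)}}=(1-y_m\gamma)^2+y_m^2\gamma\,\overline{\Pi^{(m)}} .$$

Comparing with (2.5), induction on $m$ gives $\overline{F^{(\ell)}}=f_\ell(n)+O(D^{-1/2})$. This is (2.13).
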